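# The Lichnerowicz conjecture for spacetimes without observer horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a conjecture of García-Heveling and Zeghib: a causal spacetime without observer horizons has essential conformal group if and only if it is conformal to the Einstein static universe. We also prove a sharp version in which only future horizons are excluded, and a new case of the Lorentzian Lichnerowicz conjecture for closed manifolds. The proof combines a new criterion for conformal flatness with Smaï's enveloping space.

## 1. Introduction

A *spacetime* is a connected, time-oriented, $C^\infty$ Lorentzian manifold $(M,g)$, of dimension $n$. Let $\mathrm{Conf}^\uparrow(M)$ be its group of conformal diffeomorphisms preserving time orientation. A group of conformal maps is *essential* if it preserves no metric in the conformal class. The Einstein static universe is
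$$\mathbb E=(\mathbb R\times S^{n-1},\ g_{\mathbb E}=-dt^2+g_{S^{n-1}}).$$

A spacetime has *no future observer horizons* (NFOH) if $I^-(\gamma)=M$ for every future-inextendible causal curve $\gamma$. It has *no observer horizons* (NOH) if the time-reversed condition holds as well.

By the theorem of Ferrand and Obata [Fe, Ob], the only Riemannian conformal manifolds with essential conformal group are the round sphere and Euclidean space. The direct Lorentzian analogue fails, as plane waves show. García-Heveling and Zeghib conjectured that the NOH condition restores rigidity [GZ2, Conjecture 1.3]. We prove their conjecture.

**Theorem A.** *Let $M$ be a causal spacetime of dimension $n\ge2$ satisfying NOH. Then $\mathrm{Conf}^\uparrow(M)$ is essential if and only if $M$ is conformally diffeomorphic to $\mathbb E$.*

**Theorem B.** *Let $M$ be a causal spacetime of dimension $n\ge3$ satisfying NFOH. If $\mathrm{Conf}^\uparrow(M)$ acts non-properly, in particular if it is essential, then the chronological future of some Cauchy hypersurface is conformal to $(0,\infty)\times S^{n-1}\subset\mathbb E$.*

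*In every dimension $n\geq 3$, there are such spacetimes which have essential conformal group and are not conformally flat.*

The Lorentzian Lichnerowicz conjecture predicts that a *closed* Lorentzian manifold with essential conformal group is conformally flat. Our method gives a case of it. Call two distinct parameters of an affinely parametrized null geodesic $\gamma$ *projectively conjugate* if a nonzero solution of
$$y''+Qy=0,\qquad Q=\frac{\mathrm{Ric}(\dot\gamma,\dot\gamma)}{n-2},\tag{1}$$
vanishes at both. This is the equation behind the projective parameter of a null geodesic; see [Ma].

**Theorem C.** *Let $M$ be a closed spacetime of dimension $n\ge3$ in which every inextendible null geodesic contains a projectively conjugate pair. If $\mathrm{Conf}(M)$ is noncompact, in particular if it is essential, then the universal cover of $M$ is conformal to $\mathbb E$.*

*The hypothesis on geodesics holds if $g$ is null geodesically complete and $\mathrm{Ric}(v,v)>0$ for all null $v\neq0$.*

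### Previous results

García-Heveling and Zeghib proved that, under NFOH, the time-orientation preserving isometries act properly [GZ1]. Under NOH they proved that essentiality is equivalent to non-properness. They obtained the conclusion of Theorem A under three additional assumptions: $M$ is conformally flat, $\pi_1(M)$ is finite, and some single transformation is essential [GZ2]. We remove all three.

Frances [Fr2] studied sequences of Lorentzian conformal immersions converging locally uniformly to a degenerate map. He showed that the source is locally conformally Ricci-flat, and conformally flat if the limit is constant. Plane waves show that flatness can fail when the limit maps onto a null geodesic. This case is the main difficulty below.

For closed manifolds, the known cases of the Lorentzian Lichnerowicz conjecture include real-analytic metrics in dimension three [FM] and real-analytic metrics with finite fundamental group [MP]. Theorem C needs neither analyticity nor any assumption on the structure of the group. It does not settle the general closed case.

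### Method

In Section 3 we show that a suitable divergent sequence of conformal maps produces a parallel null subbundle of the tractor bundle. This subbundle forces conformal flatness, and it forces a light cone to refocus.

The passage from local to global, in Section 4, uses the *enveloping space*, which Smaï [Sm] introduced to construct maximal extensions. It places the universal cover in a product $\mathbb R\times\mathcal B$, where $\mathcal B$ has a local homeomorphism to $S^{n-1}$. The refocusing light cone gives a global section of this map, so the enveloping space is $\mathbb E$.

## 2. Tractors

Let $n\geq3$. Fix a unit timelike vector field $T$. Lengths of curves and norms of tensors refer to the Riemannian metric $h=g+2g(T,\cdot)^2$.

We recall standard facts from [BEG, CG]. Using $g$, the tractor bundle is $\mathcal T=\mathbb R\oplus TM\oplus\mathbb R$. For $\xi=(\sigma,\mu,\rho)$, the tractor metric is $\langle\xi,\xi\rangle=2\sigma\rho+g(\mu,\mu)$. It has signature $(2,n)$, and $\perp$ always refers to it. It is preserved by the connection
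$$\nabla_v(\sigma,\mu,\rho)=\big(v\sigma-g(v,\mu),\ \nabla_v\mu+\rho v+\sigma\mathsf Pv,\ v\rho-g(\mathsf Pv,\mu)\big),$$
where $\mathsf P$ is the Schouten endomorphism. Put
$$X=(0,0,1),\qquad j(v)=(0,v,0)=\nabla_vX.$$
In terms of the Weyl and Cotton tensors $W$ and $C$, the curvature is
$$\kappa(u,v)(\sigma,\mu,\rho)=\big(0,\ W(u,v)\mu+\sigma C(u,v),\ -g(C(u,v),\mu)\big).$$
It vanishes identically if and only if $g$ is conformally flat.

A conformal diffeomorphism $f$, with $f^*g=\Omega^2g$, lifts to a bundle automorphism $F$ of $\mathcal T$ preserving the metric and the connection. It satisfies
$$FX=\Omega^{-1}X,\qquad Fj(v)\equiv\Omega^{-1}j(df\,v)\pmod X.\tag{2}$$
Regarding $W$ and $C$ as covariant tensors, we have
$$f^*W=\Omega^2W,\qquad (f^*C)(u,v,\cdot)=C(u,v,\cdot)\ \text{ whenever }W(u,v)=0.\tag{3}$$

**Singular values.** Give $\mathcal T$ the Euclidean norm $|\xi|^2=\sigma^2+h(\mu,\mu)+\rho^2$. Each fibre has a basis that is orthonormal for both quadratic forms, so the Cartan decomposition of $O(2,n)$ applies to $F(x):\mathcal T_x\to\mathcal T_{f(x)}$. It gives a Euclidean orthonormal basis $e_1,\dots,e_{n+2}$ of $\mathcal T_x$ whose images are Euclidean orthogonal, with lengths
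$$a\ge b\ge1=\dots=1\ge b^{-1}\ge a^{-1}.$$
For $r=1,2$, the span of the last $r$ basis vectors is totally null, and its $\perp$ is the span of $e_{r+1},\dots,e_{n+2}$. Since $n\ge3$,
$$\|F(x)^{\pm1}\|=a,\qquad\|\Lambda^2F(x)\|=\|\Lambda^3F(x)\|=ab.$$

**Rigidity.** The conformal group acts on the Cartan bundle, that is, the bundle of tractor frames adapted to the ray of $X$. Its orbit maps are proper [Ko, Ch. I, Theorem 3.2, and Ch. IV]. Thus, if $f_k(x_0)$ stays in a compact set and $\|F_k(x_0)\|$ is bounded, then $(f_k)$ has a convergent subsequence in $\mathrm{Conf}(M)$.

**Null geodesics.** Along an affinely parametrized null geodesic $\gamma$, the formula for $\nabla$ gives $X'=j(\dot\gamma)$ and $X''=-QX$. Hence
$$\Pi_\gamma=\mathrm{span}(X,j(\dot\gamma))$$
is a totally null plane, parallel along $\gamma$. The components of $X$ in a parallel frame of $\Pi_\gamma$ form a basis of solutions of (1). So two parameters are projectively conjugate exactly when parallel transport between them takes $\mathbb RX$ to $\mathbb RX$. In particular, the notion is conformally invariant.

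In $\mathbb E$, with parameter $t$, we have $Q=1$. Projectively conjugate parameters are then those differing by a nonzero multiple of $\pi$.

## 3. A criterion for conformal flatness

**Proposition 1.** *Let $M$ be a spacetime of dimension $n\ge3$ and $U\subset M$ a nonempty connected open set. Let $(f_k)$ be a sequence in $\mathrm{Conf}(M)$ with no convergent subsequence. Assume:*

- **(H1)** *For each compact $K\subset U$, the sets $f_k(K)$ lie in a common compact subset of $M$. For each such $K$ and each $L>0$, the lengths of $f_k\circ\gamma$ are bounded uniformly over all $k$ and all null geodesic segments $\gamma\subset K$ of length at most $L$.*
- **(H2)** *Every null geodesic $\gamma:[0,\beta)\to U$ that is future-inextendible in $U$ has a compact subsegment whose images under the $f_k$ have lengths bounded away from zero.*

*Then:*

1. *$\mathcal T|_U$ has a nonzero, parallel, totally null subbundle $R$;*
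2. *$U$ is conformally flat;*
3. *there is $p\in U$ such that every future-inextendible null geodesic of $U$ issuing from $p$, with at most one exception, contains a point projectively conjugate to $p$.*

*Proof.* The hypotheses pass to subsequences. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants independent of $k$.

**Step 1: the parallel subbundle.** Fix $x_0\in U$, and let $a_k\ge b_k$ be the two largest singular values of $F_k(x_0)$. By rigidity, $a_k\to\infty$. Pass to a subsequence along which $b_k/a_k$ and the bases $(e_i)$ converge. Put $r=1$ if $b_k/a_k\to0$, and $r=2$ otherwise.

Let $R^0_k$ be the span of the last $r$ basis vectors, and let $R^0=\lim R_k^0$. The seminorms $\xi\mapsto a_k^{-1}|F_k(x_0)\xi|$ converge, uniformly on bounded sets, to a seminorm $\nu$ with kernel $(R^0)^\perp$.

Every point of $U$ has a neighbourhood $O$ with a smooth family $(c_y)_{y\in O}$ of broken null geodesics from $x_0$ to $y$. Their pieces may run in either time direction. To construct the family locally, compose the flows of $n$ linearly independent null geodesic vector fields and apply the inverse function theorem. Connectedness of $U$ then lets us start the paths at $x_0$. After shrinking $O$, the paths have a fixed number of pieces, have bounded length, and lie in a compact subset of $U$.

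Let $A_y$ be parallel transport along $c_y$. By (H1) and Grönwall's inequality, parallel transport along $f_k\circ c_y$ and its inverse are bounded uniformly in $k$ and $y$. Since $F_k$ preserves the connection,
$$|F_k(y)A_y\xi|\asymp|F_k(x_0)\xi|\qquad\text{uniformly for }y\in O,\ \xi\in\mathcal T_{x_0}.\tag{4}$$
In particular, the singular values of $F_k(y)$ are locally uniformly comparable to those of $F_k(x_0)$.

Define
$$\mathcal S_y=\{\xi\in\mathcal T_y:\ |F_k(y)\xi|=o(a_k)\}.$$
This definition involves no choice of path. By (4), $\mathcal S_y=A_y\big((R^0)^\perp\big)$, so $\mathcal S$ is a smooth subbundle. The argument for (4) also shows that $\mathcal S$ is preserved by parallel transport along every null geodesic segment in $U$. Thus $\nabla_v\xi\in\mathcal S$ for every local section $\xi$ of $\mathcal S$ and every null vector $v$. Null vectors span each tangent space, so $\mathcal S$ is parallel.

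Hence $R=\mathcal S^\perp$ is parallel, and $R_y=A_yR^0$ is totally null of rank $r$. This proves assertion 1.

**Step 2: estimates.** Let
$$Z=\{x\in U:\ X_x\perp R_x\}.$$
This closed set has empty interior. Otherwise, on some open set, $\mathcal S$ would contain $X$, all $\nabla_vX=j(v)$, and all $\nabla_uj(v)=(-g(u,v),*,*)$. These span $\mathcal T$, whereas $\mathcal S\ne\mathcal T$.

Off $Z$, the continuous function $\nu(A_y^{-1}X)$ is positive. By (2) and (4), uniformly on compact subsets of $U\setminus Z$,
$$\Omega_k^{-1}=|F_kX|\asymp a_k.$$
Formula (2) also gives
$$|df_kv|=\Omega_k^2\,|\Lambda^2F_k(X\wedge jv)|,\qquad |df_ku\wedge df_kv|=\Omega_k^3\,|\Lambda^3F_k(X\wedge ju\wedge jv)|.$$
Therefore, uniformly on compact subsets of $U\setminus Z$,
$$\|df_k\|\lesssim b_k/a_k\le 1,\qquad\|\Lambda^2df_k\|\lesssim b_k/a_k^2.\tag{5}$$

Fix $x\in U\setminus Z$. The points $f_k(x)$ stay in a compact set, on which $W$ and $C$ are bounded. By (3) and (5), for $u,v\in T_xM$,
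$$\|W(u,v)\|\lesssim\Omega_k^{-2}\,|df_ku\wedge df_kv|\,\|\Lambda^2df_k\|\lesssim b_k\,|df_ku\wedge df_kv|.\tag{6}$$
If $W(u,v)=0$, then (3) and (5) give $|C(u,v)|\lesssim b_k^2/a_k^3\to0$. Thus, off $Z$,
$$W(u,v)=0\ \Longrightarrow\ \kappa(u,v)=0.\tag{7}$$

**Step 3: the case $r=1$.** Off $Z$, (5) and (6) give $\|W\|\lesssim(b_k/a_k)^2\to0$. By (7) and density, $\kappa=0$ on $U$.

Take $p\in U\setminus Z$ and a future-inextendible null geodesic $\gamma$ with $\gamma(0)=p$. By (5), $df_k\to0$ locally uniformly off $Z$. So (H2), applied to the tails of $\gamma$, shows that every tail meets $Z$.

Let $\xi$ be a nonzero parallel section of $R$ along $\gamma$. The function $\langle X,\xi\rangle$ solves (1), is nonzero at $0$, and has at least two positive zeros. By Sturm's separation theorem, a nonzero solution vanishing at $0$ has a positive zero. This proves assertions 2 and 3 when $r=1$.

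**Step 4: the case $r=2$; rulings.** Now $R$ is maximal totally null, so $Z=\{x: X_x\in R_x\}$. Call a null geodesic $\gamma$ of $U$ a *ruling* if $\Pi_\gamma\cap R\ne0$. Both planes are parallel, so this holds everywhere along $\gamma$ if it holds at one point. Every null geodesic through a point of $Z$ is a ruling.

For $x\notin Z$, the line $R_x\cap X^\perp$ is spanned by a vector $j(\ell)+cX$ with $\ell$ null and nonzero. So there is exactly one ruling through $x$, and it is tangent to $\ell$.

The planes $A_xR^0_k$ converge to $R_x$, which is transverse to $X^\perp$. They therefore contain vectors $\xi_k=j(\ell_k)+c_kX$ converging to $j(\ell)+cX$. By (2) and (4),
$$|df_k\ell_k|\le\Omega_k|F_k\xi_k|\lesssim(a_kb_k)^{-1}.$$
Since $\|df_k\|$ is bounded, (6) gives $\|W(\ell_k,v)\|\lesssim a_k^{-1}$ for each $v$. Hence $W(\ell,\cdot)=0$, and (7) yields
$$\kappa(\ell,\cdot)=0.\tag{8}$$

We also have $|df_k\ell|\le|df_k\ell_k|+\|df_k\|\,|\ell-\ell_k|\to0$. By (5) and dominated convergence, the images of any compact ruling segment disjoint from $Z$ have lengths tending to zero. So (H2) implies:

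$(*)$ *Every future tail of an inextendible ruling meets $Z$.*

In particular, $Z$ is nonempty, and every point of $U$ lies on a null geodesic of $U$ through a point of $Z$.

Next we show that $Z$ is a one-dimensional submanifold. At $z\in Z$, write $R_z=\mathrm{span}(X,j(\ell_0))$ with $\ell_0$ null. The geodesic $\gamma_0$ tangent to $\ell_0$ has $\Pi_{\gamma_0}=R$, so it lies in $Z$. On the other hand, $Z$ is the zero set of the section $X\bmod R$ of $\mathcal T/R$. The derivative of this section at $z$ is $v\mapsto j(v)\bmod R$, which has rank $n-1$. Near $z$, the set $Z$ is therefore contained in an embedded curve, and so coincides with an arc of $\gamma_0$.

A null geodesic $\gamma$ leaving $z$ in any other direction has $\Pi_\gamma\ne R$ everywhere. It is nowhere tangent to $Z$, so it meets $Z$ at isolated parameters. At each such parameter, the parallel line $\Pi_\gamma\cap R$ equals $\mathbb RX$. These parameters are thus pairwise projectively conjugate. By $(*)$, assertion 3 holds with $p=z$.

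**Step 5: the case $r=2$; flatness.** Let $\mathcal N$ be the manifold of nonzero null vectors based at points of $Z$. Put $\Phi(w,s)=\exp(sw)$, where $w\in\mathcal N$ and $s$ ranges over the maximal interval of definition of this geodesic in $U$. By Step 4, $\Phi$ maps onto $U$, and $\Phi^{-1}(U\setminus Z)$ is dense in its domain.

Let $\hat\kappa=\Phi^*\kappa$ be the curvature of the pulled-back connection. The curves $s\mapsto\Phi(w,s)$ are rulings. By (8) and density, $\hat\kappa(\partial_s,\cdot)=0$ everywhere. For coordinate vector fields $\partial_i,\partial_m$ on $\mathcal N$, the Bianchi identity then reduces to
$$\nabla_{\partial_s}\big(\hat\kappa(\partial_i,\partial_m)\big)=0.$$
At $s=0$, both $d\Phi(\partial_i)$ and $d\Phi(\partial_m)$ are tangent to the curve $Z$, so $\hat\kappa(\partial_i,\partial_m)=0$ there. It follows that $\hat\kappa\equiv0$.

Since $\Phi$ is onto, $\kappa$ vanishes at every regular value of $\Phi$. These are dense by Sard's theorem, so $\kappa=0$ on $U$. ∎

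## 4. The enveloping space

We use the following result.

**Theorem (Smaï [Sm, Theorem 1 and §4.2]).** *Let $V$ be a simply connected, globally hyperbolic, conformally flat spacetime of dimension $n\ge3$. Let $D=(D_0,D_1):V\to\mathbb R\times S^{n-1}$ be a developing map, and let $\psi:V\to\mathcal B$ be the projection to the space of orbits of $D^*\partial_t$. Then:*

- *$\mathcal B$ is homeomorphic to a Cauchy hypersurface of $V$;*
- *$D_1=\delta\circ\psi$ for a local homeomorphism $\delta:\mathcal B\to S^{n-1}$;*
- *$(D_0,\psi)$ embeds $V$ conformally as a causally convex open subset of the enveloping space $\mathbb R\times\mathcal B$, whose conformal structure is pulled back from $\mathbb E$ by $\mathrm{id}\times\delta$.*

**Proposition 2.** *Let $U$ be a globally hyperbolic spacetime of dimension $n\ge3$ satisfying conclusions 1–3 of Proposition 1. Then $U$ is conformal, preserving time orientation, to a causally convex open subset of $\mathbb E$ that meets every line $\mathbb R\times\{x\}$.*

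The first half of the proof is related to Rossi's theorem on conjugate points in maximal conformally flat spacetimes [Ro, Theorem 10]. The enveloping space gives a direct argument.

*Proof.* The universal cover $V$ of $U$ is globally hyperbolic, since the preimage of a Cauchy hypersurface is a Cauchy hypersurface. Let $D$ be any developing map preserving time orientation. Choose a lift $\tilde p$ of $p$, and translate time so that $D(\tilde p)=(0,x_0)$.

*The enveloping space is $\mathbb E$.* For a unit vector $w\in T_{x_0}S^{n-1}$, let $\gamma_w:[0,\beta_w)\to V$ be the maximal lift, starting at $\tilde p$, of
$$t\longmapsto(t,\exp_{x_0}tw).$$
These are the future null geodesics of $D^*g_{\mathbb E}$ issuing from $\tilde p$, and they depend continuously on $w$. By conclusion 3, there is $w_0$ such that $\beta_w>\pi$ for all $w\ne w_0$.

For $w\neq w_0$, the point $\gamma_w(\pi)$ lies in the discrete set $D^{-1}(\pi,-x_0)$. Since $S^{n-2}\setminus\{w_0\}$ is connected, this point is independent of $w$. Call it $q$.

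By continuity, $\gamma_{w_0}(t)$ lies in the compact set $J^+(\tilde p)\cap J^-(q)$ for all $t<\min(\beta_{w_0},\pi)$. A future-inextendible causal curve in $V$ cannot stay in a compact set. Hence $\beta_{w_0}>\pi$, and $\gamma_{w_0}(\pi)=q$ as well.

The formula
$$s(\exp_{x_0}tw)=\psi(\gamma_w(t)),\qquad0\le t\le\pi,$$
therefore defines a continuous map $s:S^{n-1}\to\mathcal B$ with $\delta\circ s=\mathrm{id}$. Its image is compact, and it is open because $\delta$ is a local homeomorphism. Since $\mathcal B$ is connected and Hausdorff, $s$ is onto. Thus $\delta$ is a homeomorphism.

By Smaï's theorem, $D$ identifies $V$ with a causally convex open subset of $\mathbb E$ that meets every vertical line.

*The covering is trivial.* Cauchy hypersurfaces of $V$ are now known to be compact, so the deck group $\Gamma$ is finite. By Liouville's theorem, $\Gamma$ extends to a group of conformal transformations of $\mathbb E$. These cover elements of $O(2,n)$ acting on $S^1\times S^{n-1}$, the space of null rays in $\mathbb R^{2,n}$.

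A finite subgroup of $O(2,n)$ is conjugate into $O(2)\times O(n)$ by an element of the identity component. After changing $D$ accordingly, each element of $\Gamma$ has the form $(t,x)\mapsto(t+c,Bx)$ with $B\in O(n)$. Finiteness forces $c=0$.

The space of parallel tractors on $V$ is equivariantly identified with $\mathbb R^{2,n}=\mathbb R^2\oplus\mathbb R^n$. So $R$ gives a nonzero totally null subspace invariant under each $\mathrm{id}\oplus B$. Choose a vector $(\eta,x)$ in this subspace with $|x|=1$. Then $(0,Bx-x)$ also belongs to it and is null, so $Bx=x$.

Thus $\Gamma$ fixes every point of the nonempty set $V\cap(\mathbb R\times\{x\})$. Since $\Gamma$ acts freely, it is trivial. ∎

## 5. Proofs of Theorems A and B

Let $M$ be causal and satisfy NFOH. We use two facts from [GZ1, §2.3].

First, $M$ is globally hyperbolic with compact Cauchy hypersurfaces. We may therefore write $M=\mathbb R\times S$, with $S$ compact, so that the first projection $\tau$ is a Cauchy temporal function.

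Second, for every $s$ there is $\theta(s)$ such that
$$\tau(p)\le s\ \text{ and }\ \tau(q)\ge\theta(s)\quad\Longrightarrow\quad p\ll q.\tag{9}$$

**Lemma 3.** *Suppose $f_k\in\mathrm{Conf}^\uparrow(M)$, $x_k\to x$ and $f_k(x_k)\to y$. Then for each $s$ there is $\Theta(s)$ such that*
$$f_k^{\pm1}(\{\tau\le s\})\subset\{\tau\le\Theta(s)\}\quad\text{for all }k.$$
*In particular, $\tau(p)>\Theta(s)$ implies $\tau(f_kp)>s$ for all $k$.*

*Proof.* Let $G=\{p:\sup_k\tau(f_kp)<\infty\}$. It contains $I^-(x)$. Suppose $G\ne M$. The complement of $G$ contains the future of each of its points. So both $G$ and its complement have nonempty interior, and $\partial G$ disconnects $M$.

If $p\in G$ and $q\notin G$, then (9) gives $f_kp\ll f_kq$ for some $k$, and hence $p\ll q$. The causal relation is closed, so any two points $z,z'\in\partial G$ satisfy $z\le z'\le z$. By causality, $\partial G$ has at most one point. A point cannot disconnect a manifold of dimension at least two, so $G=M$.

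Now choose $q$ with $\tau(q)\ge\theta(s)$. By (9), on $\{\tau\le s\}$ we have $\tau\circ f_k\le\sup_m\tau(f_mq)<\infty$. The same argument applies to the sequence $f_k^{-1}$. ∎

### 5.1. Rigidity in dimension $n\ge3$

A Lie group acting properly preserves a Riemannian metric [Pa]. If it acts conformally, it then preserves the metric in $[g]$ with the same volume density. So an essential group acts non-properly.

Assume that $\mathrm{Conf}^\uparrow(M)$ acts non-properly. Then there is a sequence $(f_k)$ as in Lemma 3 with no convergent subsequence. Put
$$U=M\ \text{ under NOH},\qquad U=\{\tau>\Theta(0)\}\ \text{ otherwise}.$$
In both cases $U$ is connected and globally hyperbolic, and it contains the causal future of each of its points.

*Verification of (H1).* By Lemma 3, together with its time reverse under NOH, the images of a compact subset of $U$ lie in a fixed compact slab $\{s_1\le\tau\le s_2\}$. On this slab, $|v|\le\mathrm{const}\cdot|d\tau(v)|$ for causal vectors $v$. So all causal curves in the slab have uniformly bounded length.

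*Verification of (H2).* A null geodesic $\gamma$ that is future-inextendible in $U$ is also future-inextendible in $M$, so $\tau\to\infty$ along it. Let $s=\sup_k\tau(f_k\gamma(0))$, and choose a parameter $u>0$ with $\tau(\gamma(u))>\Theta(s+1)$. Every curve $f_k\circ\gamma|_{[0,u]}$ crosses the slab $\{s\le\tau\le s+1\}$. Their lengths are therefore bounded away from zero.

Propositions 1 and 2 now identify $U$ with a causally convex open set
$$\{(t,x)\in\mathbb E:\ t_-(x)<t<t_+(x)\},$$
where $-\infty\le t_-(x)<t_+(x)\le+\infty$ for every $x\in S^{n-1}$.

We claim that $t_+\equiv+\infty$. The vertical segment over $x$ is future-inextendible in $M$. By NFOH, every point of $U$ is joined to it by a future timelike curve, which necessarily stays in $U$. If $t_+(x)$ is finite, this gives
$$t_+(x')\le t_+(x)-\mathrm{dist}(x,x')\quad\text{for all }x'\in S^{n-1}.\tag{10}$$
Then $t_+(x')$ is finite too. Exchanging $x$ and $x'\ne x$ gives a contradiction, which proves the claim.

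Under NOH, the time-reversed argument gives $t_-\equiv-\infty$. Hence $M=U$ is conformal to $\mathbb E$, as Theorem A asserts.

Under NFOH alone, $t_-$ is upper semicontinuous, so it is bounded above. Choose $t_1>\sup t_-$ and put $\Sigma=\{t_1\}\times S^{n-1}\subset U$. An inextendible causal curve of $M$ meets $U$ in an inextendible causal curve of $U$. By causal convexity, the latter is the intersection of $U$ with an inextendible causal curve of $\mathbb E$, so it meets $\Sigma$ exactly once.

Thus $\Sigma$ is a Cauchy hypersurface of $M$, and $I^+(\Sigma)=(t_1,\infty)\times S^{n-1}$. This proves the first assertion of Theorem B.

### 5.2. Dimension two

We show that every causal surface satisfying NOH is conformal to $\mathbb E$. Identify a spacelike Cauchy circle $S$ with $\mathbb R/2\pi\mathbb Z$. In the universal cover, the right-moving and left-moving null geodesics through a point $p$ meet $\tilde S=\mathbb R$ at points $u(p)$ and $v(p)$. The metric is conformal to $du\,dv$. Hence
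$$D=\big((v-u)/2,\ (u+v)/2\big)$$
descends to a conformal local diffeomorphism $M\to\mathbb E$ that identifies $S$ with $\{0\}\times S^1$.

As in the construction of the enveloping space, each orbit of $D^*\partial_t$ meets $S$ exactly once and maps injectively into the corresponding vertical line. So $D$ is an embedding with image of the form $\{t_-<t<t_+\}$. The argument of (10) and its time reverse show that $D$ is onto.

### 5.3. The converse in Theorem A

Send $(t,x)\in\mathbb E$ to the null ray through $(\cos t,\sin t,x)\in\mathbb R^{2,n}$. Consider the one-parameter subgroup of $O(2,n)$ that multiplies the linear coordinates $\cos t\pm x_1$ by $e^{\pm s}$ and fixes the others. It lifts to a conformal flow $\phi_s$ on $\mathbb E$.

This flow fixes the point $o=(\pi,(-1,0,\dots,0))$, where its differential is $e^{-s}\mathrm{Id}$. So $\phi_1$ preserves no metric, and $\mathrm{Conf}^\uparrow(\mathbb E)$ is essential. Theorem A is proved. ∎

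### 5.4. The examples in Theorem B

Let $n\ge3$. The flow $\phi_s$ preserves both
$$M=\{t>0\}\qquad\text{and}\qquad O=\{0<t<\pi/2,\ |x_1|<\cos t\}.$$
On $O$, it increases the function $\frac12\log\frac{\cos t+x_1}{\cos t-x_1}$ by $s$. So for a small closed ball $K\subset O$, the sets $\phi_m(K)$, $m\in\mathbb Z$, are pairwise disjoint. The function $t$ tends to $0$ uniformly on them as $|m|\to\infty$, so they form a locally finite family in $M$.

Add to $g_{\mathbb E}$ a $C^0$-small positive semidefinite tensor, supported in the interior of $K$, so that the resulting Lorentzian metric $g_1$ is not conformally flat. This is possible because the derivatives of the perturbation can be prescribed freely at a point where it is positive definite.

Write $\phi_m^*g_{\mathbb E}=\Omega_m^2g_{\mathbb E}$. Define $g$ on $\phi_m(K)$ by $\phi_m^*g=\Omega_m^2g_1$, and put $g=g_{\mathbb E}$ elsewhere in $M$. Then $g$ is smooth and not conformally flat, and $\phi_1$ is conformal for $g$. The fixed point $o\in M$ shows that the conformal group is essential.

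Every $g$-causal vector is $g_{\mathbb E}$-causal. So $(M,g)$, time-oriented by increasing $t$, is causal, and $t\to\infty$ along every future-inextendible causal curve. Since $g=g_{\mathbb E}$ on $\{t\ge\pi/2\}$, the chronological future of each point contains all points with $t$ sufficiently large. Hence NFOH holds. Theorem B is proved. ∎

## 6. Proof of Theorem C

Null geodesics parametrized by $h$-arclength define a flow on the compact space of $h$-unit null vectors. Zeros of nonzero solutions of (1) are simple, so projectively conjugate pairs persist under small changes of the geodesic. By compactness, there is $L$ such that every null geodesic segment of length at least $L$ contains such a pair. By compactness and Sturm comparison, there is also $\varepsilon>0$ such that no segment of length at most $\varepsilon$ contains one.

Conformal maps preserve projectively conjugate pairs. They therefore send segments of length at most $\varepsilon$ to segments of length less than $L$, and segments of length $L$ to segments of length greater than $\varepsilon$. Thus (H1) and (H2) hold with $U=M$ for every sequence in $\mathrm{Conf}(M)$. If this group is noncompact, Proposition 1 shows that $M$ is conformally flat.

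Let $D:\tilde M\to\mathbb E$ be a developing map. Each half of an inextendible null geodesic contains infinitely many disjoint segments with projectively conjugate endpoints. Along each such segment, $t\circ D$ changes by at least $\pi$. So $D$ maps the geodesic onto a full null geodesic of $\mathbb E$. Consequently, broken null geodesics of $\mathbb E$ lift through $D$ from any preimage of their starting point.

Given $y\in\mathbb E$, choose a neighbourhood $O$ and a continuous family of broken null geodesics from $y$ to the points of $O$, as in Step 1. Lifting this family from each point of $D^{-1}(y)$ gives a continuous section of $D$ over $O$. The images of these sections are disjoint by uniqueness of lifts. They cover $D^{-1}(O)$ because the paths can also be lifted backwards. Hence $D$ is a covering, and so a diffeomorphism, since $\mathbb E$ is simply connected.

Finally, suppose that $g$ is null complete with positive null Ricci curvature. Along each null geodesic, $Q$ is defined and positive on all of $\mathbb R$. The solution of (1) with $y(0)=1$ and $y'(0)=0$ is strictly concave while it is positive, so it vanishes on both sides of $0$. This gives a projectively conjugate pair. ∎

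## References

[BEG] T. N. Bailey, M. G. Eastwood, A. R. Gover, *Thomas's structure bundle for conformal, projective and related structures*, Rocky Mountain J. Math. 24 (1994).

[CG] S. Curry, A. R. Gover, *An introduction to conformal geometry and tractor calculus, with a view to applications in general relativity*, arXiv:1412.7559.

[Fe] J. Ferrand, *The action of conformal transformations on a Riemannian manifold*, Math. Ann. 304 (1996).

[Fr2] C. Frances, *Dégénérescence locale des transformations conformes pseudo-riemanniennes*, arXiv:1008.2436.

[Fr1] C. Frances, *Lorentzian Kleinian groups*, Comment. Math. Helv. 80 (2005).

[FM] C. Frances, K. Melnick, *The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds*, arXiv:2108.07215.

[GZ1] L. García-Heveling, A. Zeghib, *Isometries of spacetimes without observer horizons*, arXiv:2502.13904.

[GZ2] L. García-Heveling, A. Zeghib, *Conformal transformations of spacetimes without observer horizons*, arXiv:2505.11148.

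[Ko] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[Le] T. Leistner, *Conformal holonomy of C-spaces, Ricci-flat, and Lorentzian manifolds*, Differential Geom. Appl. 24 (2006).

[Ma] M. J. Markowitz, *An intrinsic conformal Lorentz pseudodistance*, Math. Proc. Cambridge Philos. Soc. 89 (1981).

[MP] K. Melnick, V. Pecastaing, *The conformal group of a compact simply connected Lorentzian manifold*, J. Amer. Math. Soc. 35 (2022).

[Ob] M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971).

[Pa] R. Palais, *On the existence of slices for actions of non-compact Lie groups*, Ann. of Math. 73 (1961).

[Ro] C. Rossi Salvemini, *Maximal extension of conformally flat globally hyperbolic spacetimes*, Geom. Dedicata 174, 235–260.

[Sm] R. Smaï, *Enveloping space of a globally hyperbolic conformally flat spacetime*, arXiv:2311.17802.

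**Further credit.** The distinction between $r=1$ and $r=2$ follows Frances's description of divergent sequences in $O(2,n)$ [Fr1]. The curvature decay argument in Step 3 is of the kind used in [Fr2]. The local geometry of parallel null planes of tractors was studied by Leistner [Le].
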